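\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp thresholds beyond the OSSS inequality:\\ percolation for measures with bounded covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The OSSS inequality yields sharp phase transitions for monotonic measures, and van den Berg and Don proved a version of it for $k$-out-of-$n$ measures. We prove a substitute for it which applies, after adding a little independent noise, to every measure on $\{0,1\}^E$ whose covariance matrix is bounded in operator norm under all external fields. This class contains all strongly Rayleigh measures, uniform bases of matroids, the arboreal gas, and the random-cluster model with $q<1$.

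The main result says that an increasing event of probability $e^{-K}$ becomes likely after a small sprinkling and the opening of a \emph{deterministic} set whose size is quasi-polynomial in $K$.

We deduce that percolation is sharp in the noise parameters for all these measures. No correlation inequality, Markov property or spatial mixing is used. For instance, a translation invariant random-cluster measure on $\Z^d$ with $q<1$ either has exponentially decaying cluster sizes or percolates after every sprinkling.
\end{abstract}

\section{Introduction}

\subsection{Background and main results of the paper}

By the OSSS inequality \cite{OSSS}, an increasing event has a narrow threshold if it can be decided by an algorithm that rarely looks at any given site. Duminil-Copin, Raoufi and Tassion \cite{DRT} extended this from product measures to monotonic measures, and proved that the phase transition of the random-cluster model is sharp for $q\ge1$. Van den Berg and Don \cite{BD} asked what can be done without monotonicity, and obtained a version of the inequality for the uniform distribution on subsets of a fixed size.

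That distribution is the simplest member of a large family of non-monotonic measures, which also contains uniform spanning trees and the random-cluster model with $q<1$. The inequality of \cite{BD} does not extend to this family (see Section \ref{s:ust}). We prove a different statement, which does, and which is strong enough to give sharp phase transitions.

\smallskip
We need some definitions. Elements of $\{0,1\}^E$ are identified with subsets of $E$, whose elements are called open. Let $E$ be finite and let $\mu$ be a probability measure on $\{0,1\}^E$. For $h\in\R^E$, let $\mu^h$ be the probability measure proportional to $e^{\langle h,\omega\rangle}\mu(\omega)$. We write $\mu\in\cC(M)$ if
\begin{equation}\label{e:class}
\operatorname{Cov}(\mu^h)\le M\cdot\mathrm{Id}\qquad\text{for all }h\in\R^E
\end{equation}
in the sense of symmetric matrices. If $E$ is countably infinite, we require this of all finite marginals. The class $\cC(M)$ is closed under marginals and weak limits.

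Suppose that the polynomial $\sum_\omega\mu(\omega)z^\omega$ is log-concave on $(0,\infty)^E$. The Hessian of its logarithm at $z=e^h$, multiplied on both sides by $\operatorname{diag}(z)$, equals $\operatorname{Cov}(\mu^h)-\operatorname{diag}(\mu^h(\omega_e=1))$. Hence $\mu\in\cC(1)$. This log-concavity is known for:
\begin{itemize}
\item strongly Rayleigh measures, among them $k$-out-of-$n$ measures, uniform spanning trees and determinantal measures with Hermitian kernel \cite{BBL,BH};
\item the uniform measure on the bases of a matroid \cite{AOV};
\item the random-cluster model with $0<q\le1$ on any finite graph, and its limit as $q\to0$, the arboreal gas (weighted random forests) \cite{BH}.
\end{itemize}

Our parameter is the amount of independent noise. For $0\le a\le b\le1$, let $P_{a,b}$ be the law of the following configuration $\xi$. First draw $\omega$ from $\mu$. Then open each $e$ independently, with probability $b$ if $\omega_e=1$ and with probability $a$ if $\omega_e=0$. Thus $P_{0,1}=\mu$, the measure $P_{a,1}$ is a \emph{sprinkling} of $\mu$, and $P_{0,b}$ is a \emph{thinning}. The family is stochastically increasing in $a$ and $b$.

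A (possibly randomised) decision tree for an event $A$ queries sites one at a time, until the answers determine whether the configuration is in $A$. The revealment of a site is the probability that it is queried.

\begin{thm}\label{t:main}
For all $M\ge1$ and $\eta\in(0,1/3)$ there are $c,C>0$ with the following properties. Let $E$ be finite, $\mu\in\cC(M)$, $\min(a,b-a,1-b)\ge\eta$ and $\ep\in(0,\eta]$. Let $A\subset\{0,1\}^E$ be increasing.

(a) If $K\ge2$ and $P_{a,b}(A)\ge e^{-K}$, then there is a deterministic set $B\subset E$ with
\[
|B|\le\exp\big(C(\ep^{-1}\log K)^{40}\big)\qquad\text{and}\qquad P_{a+\ep,b+\ep}(\xi\cup B\in A)\ge1-\ep .
\]

(b) Suppose that $P_{a+\ep,b+\ep}(A)\le1/2$, and that under $P_{a+\ep,b+\ep}$ some decision tree for $A$ has all revealments at most $\delta\le1$. Then
\[
P_{a,b}(A)\le\exp\Big(2-\exp\big(c\,\ep\,(\log(1/\delta))^{1/40}\big)\Big).
\]
\end{thm}

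For fixed $\ep$, the bound in (b) is smaller than every power of $\delta$. This is the property needed in percolation. We have not tried to optimise the exponent $40$.

Now consider site percolation on a connected graph with vertex set $V$ and bounded degree. Bond percolation is included by passing to the line graph. Let $\mathsf C_x$ be the open cluster of $x$, and put
\[
\psi_n(a,b)=\sup_{x\in V}P_{a,b}(|\mathsf C_x|\ge n).
\]
If $\mu$ is invariant under a group of automorphisms with finitely many orbits, then $\psi_n(a,b)\to0$ just means that $P_{a,b}$ has no infinite cluster. The graph is \emph{doubling} if the ratio of the volumes of concentric balls of radii $2r$ and $r$ is uniformly bounded. Examples are $\Z^d$ and its line graph.

\begin{thm}\label{t:perc}
Let $\mu\in\cC(M)$ be a measure on $\{0,1\}^V$, and suppose that $\psi_n(a,b)\to0$ as $n\to\infty$. Let $0\le a'\le b'$ with $a'<a$ and $b'<b$. Then there is $c>0$ such that the following holds for all large $n$.

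(a) $\psi_n(a',b')\le\exp(-\exp(c(\log n)^{1/40}))$. In particular, all moments of the cluster size are finite.

(b) If the graph is doubling, then $\psi_n(a',b')\le e^{-cn}$.
\end{thm}

So, in the invariant case, the transition is sharp along every curve on which both $a$ and $b$ strictly increase. One kind of noise is enough under a one-sided finite energy condition. Call $\mu$ \emph{deletion tolerant} (\emph{insertion tolerant}) if the conditional probability that a site is closed (open), given the states of finitely many other sites, is uniformly bounded away from $0$.

\begin{cor}\label{c:fk}
Let $\mu\in\cC(M)$ be a translation invariant site or bond percolation measure on $\Z^d$.

(a) If $\mu$ is deletion tolerant, there is $a_c\in[0,1]$ such that $P_{a,1}$ percolates for $a>a_c$, while the cluster size has an exponential tail for $0\le a<a_c$.

(b) If $\mu$ is insertion tolerant, there is $b_c\in[0,1]$ such that $P_{0,b}$ percolates for $b>b_c$, while the cluster size has an exponential tail for $0\le b<b_c$.
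\end{cor}

Both parts apply to every translation invariant weak limit of finite-volume random-cluster measures with $p,q\in(0,1)$, for instance to limits along tori. Part (a) also applies to the arboreal gas. Taking $a=0$ gives a statement about the unperturbed models: \emph{either the cluster size has an exponential tail, or every sprinkling percolates.}

\begin{rem}
We do not prove that the random-cluster model with $q<1$ has a sharp transition in its own parameter $p$. That would need, in addition, a comparison between increasing $p$ and sprinkling.
\end{rem}

\subsection{Other related work}

The OSSS inequality of \cite{DRT} has been extended under various monotonicity assumptions; see \cite{Hu,DH} and, recently, \cite{PV,MP}. Without positive association, sharpness has been proved by applying the original inequality to a local representation in terms of independent variables. An example is Muirhead's theorem for Gaussian fields with a finite-range decomposition \cite{Mu}. Condition \eqref{e:class} does not refer to the geometry of the graph, and it does not ask for summable correlations. For the difficulties of the random-cluster model with $q<1$, see \cite{Gr,KK}. We know of no earlier sharpness theorem of this generality.

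The KKL inequality \cite{KKL} has been extended to several classes of dependent measures \cite{KLMM,CCZ}. In the setting of Theorem \ref{t:main}, such inequalities lead to bounds of the form $|B|\le e^{CK/\ep}$ and $P_{a,b}(A)\le\delta^{c\ep}$. These are compatible with a whole interval of parameters at which connection probabilities decay polynomially. Small sets that boost the probability of an event appear in Bourgain's appendix to \cite{Fr}, in the isoperimetric conjectures of Kahn and Kalai \cite{KaKa}, and in \cite{KLLM}. We have not seen Theorem \ref{t:main}(a) in the literature even for product measures.

The proof borrows several ideas. Lemma \ref{l:lip} is the heat-flow transport map of Kim and Milman \cite{KM}, estimated as by Mikulincer and Shenfeld \cite{MS}. The functional in Proposition \ref{p:var} is a relative of the log-Sobolev deficit and of Perelman's entropy \cite{Pe}. Splitting a measure into a mixture according to a gradient is in the spirit of \cite{El,ELS}. Summing the entropies of squared partial derivatives goes back to the proof of KKL in \cite{FS}. The iteration in Section \ref{s:boot} follows Menshikov \cite{Me}, with volume in place of radius as in \cite{Hu}.

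\subsection{Organization of the paper}

In Section \ref{s:prelim} we write the noisy configuration as a level set of a Lipschitz function of independent Gaussian variables. Section \ref{s:var} contains the key step, a variational argument which produces a deterministic shift. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Section \ref{s:ust} shows that the OSSS inequality itself can fail. Section \ref{s:perc} contains the proofs of Theorem \ref{t:perc} and Corollary \ref{c:fk}, followed by some comments.

\section{Proof of the main result}

\subsection{A Gaussian representation and other preliminaries}\label{s:prelim}

Let $\gamma$ be the standard Gaussian measure on $\R^N$. The letters $W,Z,Z'$ denote independent standard Gaussian vectors, $|\cdot|$ is the Euclidean norm, and $\one$ is the all-ones vector. Let
\[
Q_rh(w)=\E\, h\big(e^{-r}w+\sqrt{1-e^{-2r}}\,Z\big)
\]
be the Ornstein--Uhlenbeck semigroup. For a probability density $F$ with respect to $\gamma$, put
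\[
F_r=Q_rF,\qquad D(F)=\int F\log F\,d\gamma,\qquad I(F)=4\int|\nabla\sqrt F|^2\,d\gamma .
\]
We call $F$ \emph{admissible} if $\sqrt F$ is bounded and Lipschitz. If $F$ is bounded, then $F_r$ is admissible for every $r>0$. We use the following standard facts \cite{BGL}, in which $F$ is bounded and $h$ is Lipschitz.
\begin{itemize}
\item[(G1)] $0\le D(F)\le I(F)/2$.
\item[(G2)] The function $r\mapsto e^{2r}I(F_r)$ is nonincreasing, and $D(F)-D(F_s)=\int_0^sI(F_r)\,dr$.
\item[(G3)] $\frac{d}{dr}\int hF_r\,d\gamma=-\int\langle\nabla h,\nabla F_r\rangle\,d\gamma$. By Cauchy--Schwarz, this is at most $(\int|\nabla h|^2F_r\,d\gamma)^{1/2}I(F_r)^{1/2}$ in absolute value.
\item[(G4)] $\PP(h(W)\le\E h(W)-x)\le\exp(-x^2/(2\operatorname{Lip}(h)^2))$ for $x\ge0$.
\end{itemize}
For admissible $F$, (G2) and (G3) imply
\begin{equation}\label{e:cons}
I(F)-I(F_s)\ge2\int_0^sI(F_r)\,dr,\qquad \Big|\int h\,d\gamma-\int hF\,d\gamma\Big|\le\operatorname{Lip}(h)\sqrt{I(F)} .
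\end{equation}

The next lemma is the only place where \eqref{e:class} is used.

\begin{lem}\label{l:lip}
Let $E$ be finite, let $\omega$ have law $\mu\in\cC(M)$, and let $\sigma>0$. There is a $\sigma e^{M/(2\sigma^2)}$-Lipschitz map $\Phi:\R^E\to\R^E$ such that $\Phi(W)$ has the same law as $\omega+\sigma Z'$.
\end{lem}

\begin{proof}
Let $\rho_\theta$ be the Lebesgue density of $\theta\omega+Z'$, and let $m_\theta(y)=\E[\omega\mid\theta\omega+Z'=y]$. Direct differentiation gives $\partial_\theta\rho_\theta=-\operatorname{div}(\rho_\theta m_\theta)$.

Since $|\omega|^2=\langle\one,\omega\rangle$, the conditional law of $\omega$ is $\mu^h$ with $h=\theta y-\theta^2\one/2$. So $m_\theta$ is bounded, and its Jacobian $\theta\operatorname{Cov}(\mu^h)$ has norm at most $\theta M$. The flow of $dy/d\theta=m_\theta(y)$ therefore carries $\rho_0$ to $\rho_\theta$, and it is $e^{M\theta^2/2}$-Lipschitz by Gronwall's inequality. Let $\Phi$ be $\sigma$ times this flow at $\theta=1/\sigma$.
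\end{proof}

Suppose that $\min(a,b-a,1-b)\ge\eta$. There are unique $\sigma>0$ and $\ell\in\R$ such that, with
\[
X=\omega+\sigma Z'+\sigma Z,
\]
the set $\{X\ge\ell\}:=\{e:X_e\ge\ell\}$ has law $P_{a,b}$. The number $\sigma$ is bounded away from $0$ and $\infty$ in terms of $\eta$. Hence lowering $\ell$ by $t$ raises $a$ and $b$ by at most $C(\eta)t$. By Lemma \ref{l:lip}, in law,
\begin{equation}\label{e:rep}
X=\Phi(W)+\sigma Z .
\end{equation}
The right-hand side is an $L$-Lipschitz function of $(W,Z)$, where $L=L(M,\eta)\ge1$ does not depend on $E$.

\subsection{A variational argument}\label{s:var}

The following proposition replaces a change of measure with bounded Fisher information by a deterministic shift with bounded $\ell^1$ norm. We write $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm.

\begin{prop}\label{p:var}
Let $L,R,H\ge1$, $\beta,m>0$ and $g\in(0,1)$. Let $\Psi:\R^N\to\R^E$ be $L$-Lipschitz. Let $G:\R^E\to(-\infty,0]$ be smooth, with
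\[
\partial_eG\ge0,\qquad|\nabla G|\le1,\qquad\sum_e\partial_eG\le R,\qquad\|\nabla^2G\|_{HS}\le H
\]
everywhere. Suppose that some admissible $F^*$ satisfies
\[
\int G(\Psi)F^*\,d\gamma-\beta^{-1}I(F^*)\ge-m .
\]
Put $\alpha=\frac{g^4}{8R^2}\exp(-24L^2H^2/g^2)$. Then there is $u\in[0,\infty)^E$ with
\[
\|u\|_1\le2m/\alpha\qquad\text{and}\qquad\int G(\Psi+u)\,d\gamma\ge-2m-2\beta L^2g .
\]
\end{prop}

\begin{proof}
For admissible $F$ and $u\in[0,\infty)^E$, define
\[
J(F,u)=\int G(\Psi+u)F\,d\gamma-\beta^{-1}\big(I(F)-D(F)\big)-\alpha\|u\|_1 .
\]
By (G1), each of the three terms is nonpositive. So $J^*=\sup J$ is finite, and $J^*\ge J(F^*,0)\ge-m$. Call $(F,u)$ \emph{$\zeta$-optimal} if $J(F,u)\ge J^*-\zeta$, and put
\[
\zeta_0=\min\{\alpha^2/(2H),\,1/\beta,\,m\}.
\]
For a given $u$ we write $v_e=(\partial_eG)(\Psi+u)$, which is a Lipschitz function from $\R^N$ to $[0,1]$. We write $\E_F$ for expectation under $F\,d\gamma$. We test a nearly optimal pair against three perturbations.

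\medskip
\emph{Step 1: raising one coordinate.} We claim that every $\zeta_0$-optimal pair satisfies
\begin{equation}\label{e:step1}
\E_Fv_e\le2\alpha\qquad\text{for all }e\in E .
\end{equation}
Indeed, increasing $u_e$ by $x$ changes $J$ by at least $x\,\E_Fv_e-Hx^2/2-\alpha x$, and this cannot exceed $\zeta_0$. Take $x=\alpha/H$.

\medskip
\emph{Step 2: splitting the density.} We claim that every $\zeta_0$-optimal pair satisfies
\begin{equation}\label{e:step2}
\E_F|v|^2\le g^2 .
\end{equation}
Put $p_e=v_e^2/2$ for $e\in E$, and $p_0=1-\sum_ep_e\ge1/2$. Below, $i$ ranges over $E\cup\{0\}$. By the chain rule, $\sum_e|\nabla\sqrt{p_e}|^2\le L^2H^2/2$ almost everywhere. By Cauchy--Schwarz,
\[
|\nabla\sqrt{p_0}|^2=\frac1{p_0}\Big|\sum_e\sqrt{p_e}\,\nabla\sqrt{p_e}\Big|^2\le\sum_e|\nabla\sqrt{p_e}|^2 .
\]
Hence $\sum_i|\nabla\sqrt{p_i}|^2\le L^2H^2$.

Let $\pi_i=\E_Fp_i$ and $F^{(i)}=p_iF/\pi_i$, omitting indices with $\pi_i=0$. These densities are admissible, and $\sum_i\pi_iF^{(i)}=F$. Since $\sum_i\sqrt{p_i}\,\nabla\sqrt{p_i}=0$, we have
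\begin{align*}
\sum_i\pi_iI(F^{(i)})&=I(F)+4\,\E_F\sum_i|\nabla\sqrt{p_i}|^2\le I(F)+4L^2H^2,\\
\sum_i\pi_iD(F^{(i)})&=D(F)+\mathcal M,\qquad\text{where }\ \mathcal M=\E_F\sum_ip_i\log\frac{p_i}{\pi_i}.
\end{align*}
Therefore
\[
J^*\ge\sum_i\pi_iJ(F^{(i)},u)\ge J(F,u)+\beta^{-1}(\mathcal M-4L^2H^2),
\]
and so $\mathcal M\le4L^2H^2+\beta\zeta_0\le5L^2H^2$.

Let $\vartheta=g^2/(2R)$. By \eqref{e:step1} we have $\pi_e\le\alpha$. So wherever $v_e>\vartheta$,
\[
\log(p_e/\pi_e)\ge\log\big(\vartheta^2/(2\alpha)\big)=24L^2H^2/g^2 .
\]
For all other terms we use $p_i\log(p_i/\pi_i)\ge-\pi_i$. This gives
\[
\frac{24L^2H^2}{g^2}\ \E_F\sum_e\frac{v_e^2}{2}\,1_{\{v_e>\vartheta\}}\le\mathcal M+1\le6L^2H^2 .
\]
Thus the coordinates with $v_e>\vartheta$ contribute at most $g^2/2$ to $\E_F|v|^2$. The others contribute at most $\vartheta R=g^2/2$. This proves \eqref{e:step2}.

\medskip
\emph{Step 3: running the semigroup.} Let $\zeta=\zeta_0g^2/2$ and $s=\zeta_0/(\beta L^2)$, and fix a $\zeta$-optimal pair $(F,u)$. The gradient of $G(\Psi+u)$ has norm at most $L|v|$. By (G2), (G3) and \eqref{e:cons}, for $t\ge0$,
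\begin{align}
J(F_t,u)-J(F,u)&\ge\int_0^t\Big(\frac{I(F_r)}{\beta}-L\big(\E_{F_r}|v|^2\big)^{1/2}I(F_r)^{1/2}\Big)dr\notag\\
&\ge\frac12\int_0^t\Big(\frac{I(F_r)}{\beta}-\beta L^2\,\E_{F_r}|v|^2\Big)dr.\label{e:flow}
\end{align}
As $|v|\le1$, the right-hand side is at least $-\zeta_0/2$ when $t\le s$. So $(F_t,u)$ is $\zeta_0$-optimal for all $t\le s$, and \eqref{e:step2} applies to each of these pairs. Inserting this in \eqref{e:flow}, and using that $I(F_r)$ is nonincreasing, we get
\[
\zeta\ge\frac s2\Big(\frac{I(F_s)}\beta-\beta L^2g^2\Big).
\]
Since $2\zeta/s=\beta L^2g^2$, this says that $I(F_s)\le2\beta^2L^2g^2$.

Finally, $J(F_s,u)\ge-m-\zeta_0\ge-2m$. Hence $\alpha\|u\|_1\le2m$ and $\E_{F_s}G(\Psi+u)\ge-2m$. By \eqref{e:cons}, replacing $F_s\,d\gamma$ by $d\gamma$ changes the last expectation by at most $L\sqrt{I(F_s)}\le2\beta L^2g$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{s:proof}

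We first prove a version of part (a) in which a few further sites may be opened, depending on the configuration.

\begin{lem}\label{l:step}
There is $C=C(M,\eta)$ such that the following holds in the setting of Theorem \ref{t:main}. If $K\ge1$ and $P_{a,b}(A)\ge e^{-K}$, then there is $B\subset E$ with $|B|\le K^{3/2}\exp(C\ep^{-40})$ and
\[
P_{a+\ep,b+\ep}\big(\xi\cup B\cup S\in A\text{ for some }S\subset E\text{ with }|S|\le\ep^2K\big)\ge1-\ep .
\]
\end{lem}

\begin{proof}
We use the representation \eqref{e:rep}, and we let $\gamma$ be the law of $(W,Z)$. Constants depend only on $M$ and $\eta$. Put $\lambda=\ep/C_1$, where $C_1\ge1$ is a large constant chosen at the end, and put $\kappa=\lambda^4$ and $s=\kappa^2$.

Let $\tilde A=\{x\in\R^E:\{x\ge\ell\}\in A\}$, and define
\[
f(x)=-\inf\big\{|y|+\sqrt K\,t\ :\ y\in\R^E,\ t\ge0,\ x+y+t\one\in\tilde A\big\}.
\]
Then $f\le0$, and $f=0$ on $\tilde A$. Moreover, $f$ is increasing and $1$-Lipschitz, and $f(x+t\one)\le f(x)+\sqrt Kt$ for $t\ge0$. Put
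\[
\Psi(w,z)=\Phi(w)+\sigma e^{-s}z,\qquad G(x)=\E f(x+\tau Z'),\qquad\tau=\sigma\sqrt{1-e^{-2s}} .
\]
Gaussian integration by parts gives $\nabla\partial_eG(x)=\tau^{-1}\E[\partial_ef(x+\tau Z')Z']$. By Bessel's inequality,
\[
\|\nabla^2G(x)\|_{HS}^2\le\tau^{-2}\,\E|\nabla f(x+\tau Z')|^2\le\tau^{-2}.
\]
So $\Psi$ and $G$ satisfy the assumptions of Proposition \ref{p:var} with $R=\sqrt K$ and $H=C/\kappa$.

Next we construct $F^*$. Let $F$ be the density of $\gamma$ conditioned on $\{X\in\tilde A\}$, so that $D(F)\le K$. Let $F^*=F_s$. By (G2), $\int_0^sI(F_r)\,dr\le K$, and hence $I(F^*)\le K/s$. The function $h(w,z)=f(\Phi(w)+\sigma z)$ is $L$-Lipschitz and vanishes where $F>0$. So (G3) and Cauchy--Schwarz give
\[
\int hF^*\,d\gamma\ge-L\int_0^s\sqrt{I(F_r)}\,dr\ge-L\sqrt{sK}.
\]
We have $G(\Psi)=Q^z_sh$, where $Q^z$ is the semigroup acting on $z$ only. Since $|\nabla_zQ^z_rh|\le L$,
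\[
\int(G(\Psi)-h)F^*\,d\gamma=-\int_0^s\!\int\langle\nabla_zQ_r^zh,\nabla_zF^*\rangle\,d\gamma\,dr\ge-sL\sqrt{I(F^*)}\ge-L\sqrt{sK}.
\]
We may therefore apply Proposition \ref{p:var} with
\[
\beta=\sqrt K/\kappa^3,\qquad m=3L\kappa\sqrt K,\qquad g=\kappa^4 .
\]
Since $\int G(\Psi+u)\,d\gamma=\E f(X+u)$, we obtain $u\ge0$ with
\[
\|u\|_1\le K^{3/2}\exp(C\kappa^{-10}),\qquad\E f(X+u)\ge-8L^2\kappa\sqrt K .
\]

By Markov's inequality, with probability at least $1-\lambda^2$ there are $y$ and $t\ge0$ with
\[
X+u+y+t\one\in\tilde A,\qquad|y|+\sqrt Kt\le9L^2\lambda^2\sqrt K .
\]
Let $B=\{e:u_e>\lambda\}$ and $S=\{e:y_e>\lambda\}$. The set $B$ is deterministic, and $|B|\le\|u\|_1/\lambda$. On the event above, $|S|\le81L^4\lambda^2K$ and
\[
\{X\ge\ell-2\lambda-9L^2\lambda^2\}\cup B\cup S\in A .
\]
If $C_1$ is large enough, then $|S|\le\ep^2K$, and the law of this level set is dominated by $P_{a+\ep,b+\ep}$. Since $\kappa^{-10}=(C_1/\ep)^{40}$, the set $B$ has the required size.
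\end{proof}

\subsubsection{Completion of the proof of Theorem \ref{t:main}}

We start with part (a). By monotonicity we may assume that $\ep\le\eta/2$. All pairs of parameters below then satisfy the assumptions of Lemma \ref{l:step} with $\eta/2$ in place of $\eta$.

Let $j=\lceil\log_2K\rceil$ and $\ep'=\ep/(4j)$. Suppose that $K\ge4$, and let $B_1$ be given by Lemma \ref{l:step} with $\ep'$ in place of $\ep$. The measure $P_{a+2\ep',b+2\ep'}$ dominates the union of a sample of $P_{a+\ep',b+\ep'}$ and an independent Bernoulli set of density $\ep'$. The Bernoulli set contains $S$ with conditional probability at least $(\ep')^{\ep'^2K}$. Since $x^2\log(1/x)\le1/4$ on $(0,1)$,
\[
P_{a+2\ep',b+2\ep'}(\xi\cup B_1\in A)\ge(1-\ep')e^{-K/4}\ge e^{-K/2}.
\]
The event on the left is again increasing, so we can repeat the argument with the same $\ep'$ and with $K/2$ in place of $K$. After at most $j$ steps (none if $K<4$) we have a set $B'$ with
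\[
P_{a+\ep/2,b+\ep/2}(\xi\cup B'\in A)\ge e^{-4}.
\]
Apply Lemma \ref{l:step} once more, with $4$ in place of $K$ and $\ep/2$ in place of $\ep$. Now $|S|\le\ep^2<1$, so $S$ is empty. The union $B$ of all the deterministic sets thus satisfies $P_{a+\ep,b+\ep}(\xi\cup B\in A)\ge1-\ep$, and
\[
|B|\le(j+1)(4K)^{3/2}\exp\big(C(4j/\ep)^{40}\big).
\]
This proves (a), after enlarging $C$.

For (b) we may assume that $P_{a,b}(A)>0$. Apply (a) with $K=\max\{2,-\log P_{a,b}(A)\}$. Under $P_{a+\ep,b+\ep}$, with probability at least $1/2-\ep\ge1/6$, we have $\xi\notin A$ and $\xi\cup B\in A$. In that case the decision tree must query a site of $B$. Hence $\delta|B|\ge1/6$, and so $\log(1/\delta)\le C'(\ep^{-1}\log K)^{40}$. Solving for $K$, and using $-\log P_{a,b}(A)\ge K-2$, gives (b). \qed

\subsection{Remark on the OSSS inequality in this class}\label{s:ust}

For $k$-out-of-$n$ measures with $k/n$ bounded away from $0$ and $1$, the inequality of \cite{BD} implies
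\begin{equation}\label{e:osss}
\mu(A)(1-\mu(A))\le C\,\delta\sum_e\mu(e\text{ is pivotal for }A),
\end{equation}
where $A$ is increasing and $\delta$ is the largest revealment of a randomised decision tree for $A$. We show that \eqref{e:osss} fails for uniform spanning trees, even if $\delta$ is replaced by any positive power of $\delta$. The reason is that a tree can learn the state of an edge without querying it.

Let $D_0$ be a single edge. Let $D_k$ consist of two parallel branches, each made of two copies of $D_{k-1}$ in series. Form a \emph{block} by adding an edge $y$ between the two terminals of $D_k$. The effective resistance of $D_k$ is $1$, so $y$ belongs to the uniform spanning tree of the block with probability $1/2$. It does so exactly when the tree does not connect the terminals inside $D_k$.

That connection can be tested recursively, as in \cite{Sn}. Examine the two branches in random order, and the two copies within a branch in random order, skipping whatever is no longer needed. A disconnected branch costs at most $3/2$ copies on average, so at most three of the four copies are examined on average. The expected number of queries is thus at most $3^k$. By symmetry, each of the $4^k$ edges has revealment at most $(3/4)^k$.

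Let $n=2^w$, and choose $k$ with $(3/4)^k\le1/n$. Glue blocks together at one vertex, so that their $y$-edges are independent fair bits. Arrange these edges in $n$ groups, each having $\lceil n\log n\rceil$ rows of $w$ edges. Let $A$ be the event that every group has a fully open row. A group has no such row with probability $(1+o(1))/n$. Hence $\mu(A)\to1/e$, and the expected number of pivotal edges is $O(\log^2n)$.

The decision tree first infers the states of all $y$-edges from the $D_k$'s. If $A$ holds, it then queries a uniformly chosen open row in each group. Otherwise it queries all edges of a uniformly chosen group without an open row. This determines $A$, and all revealments are $O(1/n)$. So the right-hand side of \eqref{e:osss} tends to $0$ and the left-hand side does not.

This example involves no noise. We do not know whether \eqref{e:osss} holds for the measures $P_{a,b}$ of Theorem \ref{t:main}.

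\section{Sharpness of the percolation transition}\label{s:perc}

Assume the hypotheses of Theorem \ref{t:perc}. Choose $a_0,b_0$ with $a'<a_0<a$, $b'<b_0<b$ and $a_0<b_0$. Then choose $\eta\in(0,1/3)$ so small that
\[
a_0+\eta\le a,\qquad b_0+\eta\le b,\qquad\min(a_0,\ b_0-a_0,\ 1-b_0-\eta)\ge\eta .
\]
For $t\in[0,\eta]$, write $P_t=P_{a_0+t,b_0+t}$ and $\psi_n(t)=\psi_n(a_0+t,b_0+t)$. We know that $\psi_n(\eta)\to0$, and it suffices to bound $\psi_n(0)$. Constants may now also depend on the maximal degree $\Delta$.

\subsection{A percolation ingredient for the proof of Theorem \ref{t:perc}}

Put $\bar\psi_n(t)=\frac1n\sum_{k=1}^n\psi_k(t)$.

\begin{lem}\label{l:men}
There is $c>0$ such that, for all $n\ge1$ and $0\le t<t+\ep\le\eta$,
\[
\psi_n(t)\le\exp\Big(2-\exp\big(c\,\ep\,(\log(1/\bar\psi_n(t+\ep)))^{1/40}\big)\Big).
\]
\end{lem}

\begin{proof}
Fix $x\in V$. The increasing event $A=\{|\mathsf C_x|\ge n\}$ depends on finitely many sites. Apply Theorem \ref{t:main}(a) to the marginal on these sites, with $K=\max\{2,-\log P_t(A)\}$, and let $B$ be the resulting set.

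Let $U$ consist of $x$ and the neighbours of $B$, so that $|U|\le1+\Delta|B|$. The cluster of $x$ in $\xi\cup B$ is contained in the union of $B$ and the $\xi$-clusters of the sites of $U$. So $\xi\cup B\in A$ implies
\[
n\le|B|+\sum_{y\in U}\min(|\mathsf C_y|,n).
\]
Taking expectations under $P_{t+\ep}$ gives
\[
\tfrac23n\le|B|+(1+\Delta|B|)\,n\,\bar\psi_n(t+\ep).
\]
Since $n\bar\psi_n\ge\psi_1\ge\eta$, it follows that $1/\bar\psi_n(t+\ep)\le C(1+|B|)$. Hence $\log(1/\bar\psi_n(t+\ep))\le C'(\ep^{-1}\log K)^{40}$. Solve for $K$ and take the supremum over $x$.
\end{proof}

\subsection{Proof of Theorem \ref{t:perc}}\label{s:boot}

\emph{Part (a).} Let $\delta_0$ be the reciprocal of a large integer, and put
\[
\delta_j=\delta_0^{2^j},\qquad\ep_j=(\log(1/\delta_j))^{-1/80}.
\]
We take $\delta_0$ so small that $\sum_j\ep_j\le\eta/2$ and, with $c$ as in Lemma \ref{l:men},
\begin{equation}\label{e:small}
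\exp\Big(2-\exp\big(c\,\ep_j(\log(1/(2\delta_j)))^{1/40}\big)\Big)\le\delta_j^2\qquad\text{for all }j\ge0 .
\end{equation}
This is possible because $\exp(c'x^{1/80})$ grows faster than linearly in $x$.

Choose $n_0$ with $\psi_{n_0}(\eta)\le\delta_0$. Put $t_0=\eta$, and define $n_{j+1}=n_j/\delta_j$ and $t_{j+1}=t_j-\ep_j$. If $\psi_{n_j}(t_j)\le\delta_j$, then
\[
\bar\psi_{n_{j+1}}(t_j)\le n_j/n_{j+1}+\delta_j=2\delta_j ,
\]
and Lemma \ref{l:men} and \eqref{e:small} give $\psi_{n_{j+1}}(t_{j+1})\le\delta_{j+1}$. By induction, $\psi_{n_j}(\eta/2)\le\delta_j$ for all $j$.

Since $n_{j+1}\le n_0/\delta_j^2$, we get $\psi_n(\eta/2)\le(n_0/n)^{1/2}$ for all $n$. Hence $\bar\psi_n(\eta/2)\le2(n_0/n)^{1/2}$. One more application of Lemma \ref{l:men} shows that, for some $c>0$ and all large $n$,
\begin{equation}\label{e:super}
\psi_n(\eta/4)\le\exp\big(-\exp(c(\log n)^{1/40})\big).
\end{equation}
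This proves (a).

\medskip
\emph{Part (b).} We use a coarse-graining argument in which Gaussian concentration takes the place of independence. Realise $P_0$ as the law of $\{X\ge\ell\}$, as in Section \ref{s:prelim}. In law, the restriction of $X$ to any finite set is an $L$-Lipschitz function of a standard Gaussian vector. Fix $\ep>0$ so small that the union of $\{X\ge\ell-\ep\}$ and an independent Bernoulli set of density $\ep$ is dominated by $P_{\eta/4}$.

Let $\Lambda(y,r)$ be the ball of radius $r$ around $y$. Let $A_y$ be the event that an open path joins $\Lambda(y,r)$ to the complement of $\Lambda(y,2r)$. It depends only on the sites of $\Lambda(y,3r)$. Let $d_y$ be the Euclidean distance from $X$ to the set of vectors $x$ with $\{x\ge\ell\}\in A_y$.

Fix $\theta>0$. If $d_y<\theta$, then adding at most $\theta^2/\ep^2$ sites to $\{X\ge\ell-\ep\}$ produces $A_y$. Hence
\[
\PP(d_y<\theta)\,\ep^{\theta^2/\ep^2}\le P_{\eta/4}(A_y)\le|\Lambda(y,r)|\,\psi_r(\eta/4).
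\]
A doubling graph has polynomial growth. So, by \eqref{e:super}, we can choose $r=r(\theta)$ such that $\PP(d_y\ge\theta)\ge1/2$ for all $y$.

Let $y_1,\dots,y_k$ be at mutual distances greater than $6r$. The $d_{y_i}$ depend on disjoint sets of coordinates, so $(\sum_id_{y_i}^2)^{1/2}$ is a $1$-Lipschitz function of $X$. It is at least $k^{-1/2}\sum_id_{y_i}$, so its mean is at least $\theta\sqrt k/2$. It vanishes if all the $A_{y_i}$ occur. By (G4),
\begin{equation}\label{e:many}
P_0(A_{y_1}\cap\dots\cap A_{y_k})\le\exp\big(-\theta^2k/(8L^2)\big).
\end{equation}

Take a maximal set of sites at mutual distances greater than $r$, and join two of them if their distance is at most $6r$. By the doubling property, this coarse graph has degree at most some $\Delta'$ which does not depend on $r$. Let $\nu=\sup_y|\Lambda(y,2r)|$, and let $y_0$ be a coarse site within distance $r$ of $x$.

Suppose that $|\mathsf C_x|\ge n>\nu$. The coarse sites $y$ for which $\Lambda(y,r)$ meets $\mathsf C_x$ form a connected set. This set contains $y_0$, it has at least $k=\lceil n/\nu\rceil$ elements, and $A_y$ occurs for each of them. There are at most $(e\Delta')^k$ connected coarse sets of size $k$ containing $y_0$. Each of them contains at least $k/(\Delta'+1)$ sites at mutual distances greater than $6r$. By \eqref{e:many},
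\[
P_0(|\mathsf C_x|\ge n)\le(e\Delta')^k\exp\Big(-\frac{\theta^2k}{8L^2(\Delta'+1)}\Big)\le e^{-k},
\]
provided that $\theta$ was chosen large enough in terms of $L$ and $\Delta'$. This proves (b). \qed

\subsection{Proof of Corollary \ref{c:fk}}

Let $\rho>0$ be the tolerance constant, and let $s>0$ be small. We compare the marginals on an arbitrary finite set of sites. Start from a sample of $\mu$, and select each site independently with probability $s$. Resample the selected sites one after another, each from its conditional law given the other sites of the finite set, using independent uniform variables. The result again has law $\mu$.

(a) We can arrange that a selected site is closed whenever its uniform variable is at most $\rho$. Hence $\mu$ is dominated by $P_{s,1-s\rho}$. Sprinkling both measures shows that $P_{a,1}$ is dominated by $P_{a+s,\,1-(1-a)s\rho}$.

Let $a_c$ be the infimum of the $a$ for which $P_{a,1}$ percolates, or $a_c=1$ if there is no such $a$. If $a<a_c$, choose $a_1$ and $s$ with $a+s<a_1<a_c$. Then $\psi_n(a_1,1)\to0$. Theorem \ref{t:perc}(b) gives an exponential tail for $P_{a+s,\,1-(1-a)s\rho}$, and hence for $P_{a,1}$.

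(b) In the same way, $\mu$ dominates $P_{s\rho,1-s}$. Thinning both measures shows that $P_{0,b_1}$ dominates $P_{b_1s\rho,\,b_1(1-s)}$.

Define $b_c$ in the same way as $a_c$. If $b<b_c$, choose $b_1<b_c$ and $s$ with $b<b_1(1-s)$. Then $\psi_n(b_1s\rho,\,b_1(1-s))\to0$, and Theorem \ref{t:perc}(b) applies with $(a',b')=(0,b)$. \qed

\subsection{Further comments}

\subsubsection{The size of the set $B$}

The size of $B$ in Theorem \ref{t:main}(a) cannot be less than polynomial in $K$. Take independent fair bits, divided into about $K2^w$ groups of size $w$, and let $A$ be the event that every group contains an open site. Its probability is roughly $e^{-K}$. After raising the density by $\ep$, the expected number of closed groups is about $K(1-2\ep)^w$. If $w$ is chosen so that this number is $10$, then $B$ must meet most of the groups, and $|B|\ge K^{c/\ep}$.

It is natural to ask whether $|B|\le K^{C(\ep)}$ is always possible. By the proof of Lemma \ref{l:men}, this would improve Theorem \ref{t:perc}(a) to a stretched exponential bound on every graph of bounded degree.

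\subsubsection{The parameter $p$ for $q<1$}

Suppose that a family of translation invariant random-cluster measures $\phi_p$ with $q<1$ has the following property: for $p<p'$, the measure $\phi_{p'}$ dominates some sprinkling of $\phi_p$ of positive density. Then Corollary \ref{c:fk}(a) shows that its transition in $p$ is sharp. For $q\ge1$ this property follows from monotonicity. For $q<1$ it is the only missing ingredient, and we leave it open.

\end{document}
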